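\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Subject}[1]{\paragraph{#1.}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Fol}{\mathsf{Fol}}
\newcommand{\Sib}{\mathsf{Sib}}
\newcommand{\Alt}{\mathsf{Alt}}

\title{Alternating Good for Games Automata:\\ From Minimality to Exact Determinization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An alternating automaton is good for games (GFG) if both its disjunctions and its conjunctions can be resolved without looking ahead in the input. Determinizing such automata is known to take exponentially many states for the B\"uchi, co-B\"uchi and parity conditions, but the known upper and lower bounds are exponentially far apart.

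We show that every alternating GFG parity automaton with $n\geq 2$ states has an equivalent deterministic parity automaton with at most $2^n-2$ states, whatever the number of priorities, and that this bound is attained for every $n$. Acceptance is on transitions. We further show that Rabin, Streett and Muller conditions do not allow for doubly-exponential succinctness. With $k$ Rabin or Streett pairs, the worst case lies between $(k-1)!\,(2^n-2)$ and $k!\,n2^{n-1}$. The main step is a proof of the conjecture of Casares, L\"oding and Walukiewicz that minimal layered automata are minimal among all alternating GFG parity automata.
\end{abstract}

\section{Introduction}

Automata that are \emph{good for games} (GFG), or history-deterministic, can replace deterministic automata when solving games \cite{HP06,Col09}. The notion extends to alternating automata \cite{Col13,BL19}, and its usefulness depends on how many states it can save. In this article we compute this saving: exactly for the parity condition, and up to a small polynomial factor for the stronger conditions.

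Kuperberg and Skrzypczak showed that the saving can be exponential. They gave nondeterministic GFG co-B\"uchi automata with $2n+1$ states whose deterministic equivalents need $2^n/(2n+1)$ states \cite{KS15}. Boker and Lehtinen determinized alternating GFG B\"uchi and co-B\"uchi automata with $O(9^n)$ states, and asked whether stronger acceptance conditions permit a doubly-exponential gap \cite{BL19}. Boker, Kuperberg, Lehtinen and Skrzypczak ruled this out for parity automata, by a construction that goes through automata with $2^{O(nd\log nd)}$ states, where $d$ is the number of priorities \cite{BKLS20}. This leaves open whether priorities have to appear in the exponent. Moreover, their argument uses the positional determinacy of parity games, and to our knowledge the question of \cite{BL19} has remained open for Rabin, Streett and Muller automata.

A second line of work concerns the smallest GFG automaton for a given language. Abu Radi and Kupferman found it for nondeterministic co-B\"uchi automata \cite{AK22}. Casares, L\"oding and Walukiewicz extended their construction to all $\omega$-regular languages, in the form of \emph{layered automata} \cite{CLW26}. These are alternating GFG parity automata of a restricted shape, whose states are the leaves of a forest. They proved that each language has a canonical minimal layered automaton, and conjectured that no alternating GFG parity automaton is smaller.

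In the first part of this article we prove their conjecture (Corollary~\ref{cor:minimal}). We build a layered automaton from the language alone, by iterating the Fischer cover of symbolic dynamics \cite{Fis75,LM95}. We then locate its forest inside an arbitrary GFG automaton for the language. To do so, we repeatedly restrict each player's strategy to the transitions that the other one uses, until both use the same transitions. The parity condition is needed at a single step, and the rest of the argument applies to every Muller condition. The closest earlier arguments are for nondeterministic automata: the optimality of Zielonka-tree automata for Muller languages \cite{CCFL24}, which also finds disjoint subautomata along a tree, and the minimization of generalized co-B\"uchi automata \cite{CIKMP25}.

In the second part we turn to succinctness. We determinize layered automata by a subset construction on their leaves, with a breakpoint in the style of Miyano and Hayashi \cite{MH84} at every node. This gives $2^n-2$ states for every $n$-state alternating GFG parity automaton. A ranking argument, applied to a variant of the language of \cite{KS15}, shows that all of these states are needed, already for nondeterministic co-B\"uchi automata over four letters (Theorem~\ref{thm:parity}). So neither alternation nor additional priorities increase the worst case.

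For an arbitrary Muller condition, we obtain $\ell n2^{n-1}$ states, where $\ell$ is the size of a deterministic parity automaton for the condition itself. The corresponding lower bound is $\ell(2^n-2)$ (Theorem~\ref{thm:muller}). This answers the question of \cite{BL19} negatively for Rabin, Streett, Muller and Emerson--Lei automata. We do not close the gap between these two bounds, which is a factor of at most $n$.

\section{Preliminaries}

\Subject{Automata}
An \emph{alternating automaton} $\A=(\Sigma,Q,\iota,\delta,\F)$ has a finite alphabet $\Sigma$, a finite set $Q$ of states, and an initial state $\iota$. It uses a finite set $\Gamma$ of \emph{colors}. For $q\in Q$ and $a\in\Sigma$, the formula $\delta(q,a)$ is built from atoms in $\Gamma\times Q$ with $\vee$ and $\wedge$. If $(c,q')$ is one of its atoms, then $(q,a,c,q')$ is a \emph{transition}. The automaton is nondeterministic if it does not use $\wedge$, and deterministic if every $\delta(q,a)$ is an atom. We write $\A^q$ for $\A$ with initial state $q$.

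The \emph{Muller condition} $\F$ is a family of nonempty subsets of $\Gamma$, called \emph{accepting}. The other nonempty subsets are \emph{rejecting}. An infinite sequence of transitions is accepting or rejecting according to the set of colors that it sees infinitely often. In a \emph{parity} condition the colors are natural numbers, called priorities, and a set is accepting if its minimum is even. In this case both the accepting sets and the rejecting sets are closed under union. B\"uchi and co-B\"uchi conditions have priorities $\{0,1\}$ and $\{1,2\}$, respectively. A \emph{Streett} condition is given by pairs $(X_i,Y_i)$ of sets of colors, and accepts a set if, for every $i$, it avoids $X_i$ or meets $Y_i$. \emph{Rabin} conditions are their complements.

We abbreviate alternating and deterministic parity automata by APW and DPW, and nondeterministic co-B\"uchi automata by NCW. Colors are on transitions, as in \cite{BKLS20,CLW26}. Remark~\ref{rem:states} treats colors on states.

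\Subject{Games}
On a word $w=w_0w_1\cdots$, Eve and Adam build a sequence of transitions starting from $\iota$. In round $t$, from the current state $q$, they descend the formula $\delta(q,w_t)$ to an atom, with Eve resolving disjunctions and Adam conjunctions. Eve wins if the resulting sequence is accepting, and $L(\A)$ consists of the words on which she has a winning strategy.

A \emph{resolver} is a strategy whose moves in round $t$ depend only on $w_0\cdots w_t$ and on the earlier moves. The automaton is \emph{GFG} if Eve has a resolver that wins on all words in $L(\A)$, and Adam has one that wins on all other words. This is equivalent to the other usual definitions, and both resolvers can be taken to have finite memory \cite[Theorem~8 and Corollary~10]{BL19}. Exchanging the players and complementing $\F$ gives the \emph{dual} automaton, which is then GFG for the complement language.

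\Subject{Graphs}
A \emph{graph} is a finite directed multigraph whose edges carry letters. A \emph{strongly connected} graph is required to have at least one edge. A \emph{component} is a maximal strongly connected subgraph, and it is a \emph{bottom} component if no edge leaves it. Every nonempty graph without dead ends has a bottom component. An infinite path of a strongly connected graph is \emph{rich} if every finite path of the graph occurs in it infinitely often. Rich paths always exist.

A \emph{$K$-graph} is a graph $G$ with a letter-preserving morphism to the graph $K$. The image of a path is its \emph{trace}, and the path is a \emph{lift} of its trace. We write $\Tr_K(G)$ for the set of traces of nonempty finite paths. We say that $G$ is \emph{complete} if, for every vertex $g$, every edge leaving the image of $g$ lifts to an edge leaving $g$. Bottom components of complete $K$-graphs are complete. If $K$ is strongly connected and $G$ is nonempty and complete, then every path of $K$ has a lift.

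The \emph{product} $G\times_K H$ of two $K$-graphs consists of the pairs of vertices, and the pairs of edges, with equal images. It is both a $G$-graph and an $H$-graph. If $H$ is a complete $K$-graph, then the product is a complete $G$-graph.

\section{Layered Automata}\label{sec:layered}

We recall the model of \cite{CLW26}, and then construct a layered automaton for a given language in a form that suits our proof.

\begin{definition}[Layered automaton \cite{CLW26}]
A \emph{layered automaton} $\B$ is a finite forest of \emph{nodes} with an initial root $v_\iota$ and a partial transition function $(v,a)\mapsto v\cdot a$, such that:
\begin{itemize}
\item if $v$ is a root, then $v\cdot a$ is defined and is a root;
\item if $v$ is a child of $u$ and $v\cdot a$ is defined, then $u\cdot a$ is defined and $v\cdot a$ is its child.
\end{itemize}
All roots are reachable from $v_\iota$. The roots form \emph{layer} $1$, their children form layer $2$, and so on.

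A \emph{thread} on a word $w$ is a sequence of nodes $(v_t)_{t\geq t_0}$, where $v_{t_0}$ has the root $v_\iota\cdot w_0\cdots w_{t_0-1}$ and $v_{t+1}=v_t\cdot w_t$. A \emph{child thread} of it is a thread $(v'_t)$ on $w$ such that $v'_t$ is a child of $v_t$ for all large $t$. A thread is \emph{final} if it has no child thread. We say that $\B$ is a layered automaton \emph{for} $L$ if every final thread on a word in $L$ is in an even layer, and every final thread on a word outside $L$ is in an odd layer.
\end{definition}

In the terminology of \cite{CLW26}, these are the \emph{consistent} layered automata that recognize $L$. We count a node among its own ancestors, and say that it is \emph{below} each of them.

A layered automaton $\B$ defines an APW $\Alt(\B)$ whose states are the leaves, and which starts in some leaf below $v_\iota$. Given a leaf $q$ and a letter $a$, let $v$ be the deepest ancestor of $q$ for which $v\cdot a$ is defined, and let $x$ be its layer. Then $\Alt(\B)$ moves with priority $x$ to a leaf below $v\cdot a$, chosen by Eve if $x$ is odd and by Adam if $x$ is even. We include the short proof of the following known fact.

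\begin{proposition}[\cite{CLW26}]\label{prop:alt}
If $\B$ is a layered automaton for $L$, then $\Alt(\B)$ is a GFG APW for $L$.
\end{proposition}

\begin{proof}
The \emph{age} of a node at time $t$ is the largest $j\leq t$ such that the node has the form $u\cdot w_{t-j}\cdots w_{t-1}$. Both players use the same resolver: unless $v\cdot a$ is a leaf, move below an oldest child of $v\cdot a$.

Let $x$ be the least priority seen infinitely often in a play, and assume that the player who chooses at priority $x$ follows this resolver. The ancestors of the current leaf in layer $x$ eventually form a thread. It suffices to show that this thread is final, for then $x$ is even exactly when $w\in L$.

Suppose that it has a child thread from time $t_0$ on. Let $N_t$ be the set of nodes in layer $x+1$ of the form $u\cdot w_{t_0}\cdots w_{t-1}$. Its size never increases. Every late step of priority $x$ leads below a node of $N_t$. The play follows the successors of this node until the next step of priority $x$, at which the successor is undefined. Hence $|N_t|$ decreases infinitely often, a contradiction.
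\end{proof}

\Subject{Good and bad graphs}
Fix an $\omega$-regular language $L$. Its \emph{residual graph} $R$ has the languages $u^{-1}L=\{w\mid uw\in L\}$ as vertices, and an $a$-edge from each vertex $M$ to $a^{-1}M$. An infinite path of an $R$-graph is \emph{good} if its word belongs to the image of its first vertex, and \emph{bad} otherwise. This \emph{status} depends only on the trace, and does not change when a finite prefix is removed.

We also fix a DPW $D$ for $L$ with only reachable states. It is a complete $R$-graph, in which every path of $R$ has a lift, and its good paths are exactly its accepting paths.

For a strongly connected $K$-graph $G$ and $y\in\Tr_K(G)$, let $\Fol(y)$ be the set of nonempty paths $u$ of $K$ with $yu\in\Tr_K(G)$. The following construction is classical, and uses only the set $\Tr_K(G)$.

\begin{lemma}[Fischer cover \cite{Fis75,LM95}]\label{lem:cover}
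For every strongly connected $K$-graph $G$, there are a strongly connected $K$-graph $S$ with $\Tr_K(S)=\Tr_K(G)$ and a trace $z\in\Tr_K(G)$, such that:
\begin{enumerate}
\item distinct edges that leave the same vertex of $S$ have distinct images;
\item every vertex $s$ is a set, namely the set of traces of the nonempty finite paths from $s$;
\item every path of $S$ with a trace $zy$, where $y$ may be empty, ends in the vertex $\Fol(zy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Fol(y)$ is determined by the set of endpoints of the lifts of $y$, so there are finitely many such sets. Choose $z$ such that $\Fol(z)$ is minimal under inclusion. As $\Fol(yz)\subseteq\Fol(z)$, we have $\Fol(yz)=\Fol(z)$ whenever $yz$ is a trace.

The vertices of $S$ are the sets $\Fol(zy)$, where $\Fol(zy)$ has the endpoint of $zy$ as its image. For every single edge $e\in\Fol(zy)$, put an edge with image $e$ from $\Fol(zy)$ to $\Fol(zye)=\{u\mid eu\in\Fol(zy)\}$. The three items follow. Since $G$ is strongly connected, any two traces $y,y'$ can be joined into a trace $yuy'$. Hence every trace of $G$ is a trace of $S$, and $\Fol(z)$ is reachable from every vertex.
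\end{proof}

The next lemma is a form of the zero-one law for rich words (see \cite{Sta98}).

\begin{lemma}\label{lem:status}
All rich paths of a strongly connected $R$-graph $G$ have the same status, and this status depends only on $\Tr_R(G)$.
\end{lemma}

\begin{proof}
Take $S$ and $z$ from Lemma~\ref{lem:cover} with $K=R$, and let $B$ be a bottom component of $S\times_R D$. These depend only on $\Tr_R(G)$. A path of $S$ has a unique lift to $B$ from each vertex whose image is its source.

There is a finite path $\gamma$ of $S$ all of whose lifts traverse every edge of $B$. Indeed, fix its source and handle the possible first vertices of a lift one at a time, each time extending $\gamma$ so that the lift from that vertex traverses every edge. Let $y$ be the trace of a path that starts in $\Fol(z)$ and ends with $\gamma$.

The trace of a rich path $\rho$ of $G$ has a suffix $z\pi$, and $\pi$ lifts to a path $\rho'$ of $S$ from $\Fol(z)$. The trace $zy$ occurs infinitely often in $\pi$, so by items 1 and 3 of Lemma~\ref{lem:cover}, $\gamma$ occurs infinitely often in $\rho'$. A lift of $\rho'$ to $B$ thus takes every edge of $B$ infinitely often. Hence $\rho$ is good if and only if the set of priorities of $B$ is accepting.
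\end{proof}

We call $G$ \emph{good} or \emph{bad} accordingly. If $K$ is a strongly connected $R$-graph, then every strongly connected complete $K$-graph has the status of $K$. We say that a strongly connected $K$-graph is \emph{opposite} to $K$ if it has the other status.

\begin{lemma}\label{lem:subcells}
For every strongly connected $R$-graph $K$, there are Fischer covers $S_1,\dots,S_r$, with $r\geq0$, that are opposite to $K$ and satisfy the following.
\begin{enumerate}
\item The sets $\Tr_K(S_i)$ are distinct. If $G$ is opposite to $K$ and $\Tr_K(S_i)\subseteq\Tr_K(G)$, then $\Tr_K(S_i)=\Tr_K(G)$.
\item Every infinite path of $K$ whose status differs from that of $K$ has a suffix that lifts to some $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the finitely many sets $\Tr_K(C)$, where $C$ is a strongly connected subgraph of $K\times_R D$ that is opposite to $K$. Take one Fischer cover $S_i$ for each maximal set. By Lemma~\ref{lem:status}, it is opposite to $K$.

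Let $\rho$ be a path as in item 2, and lift it to $K\times_R D$. The edges that the lift takes infinitely often form a strongly connected subgraph $C$. A rich path of $C$ sees the same priorities infinitely often as the lift does, so $C$ is opposite to $K$. All finite factors of some suffix of $\rho$ are in $\Tr_K(C)$, and hence in a single $\Tr_K(S_i)$. K\"onig's lemma gives item 2.

If $G$ is opposite to $K$, apply item 2 to the trace of a rich path of $G$. We get $\Tr_K(G)\subseteq\Tr_K(S_j)$ for some $j$, and item 1 follows by maximality.
\end{proof}

\Subject{The layered automaton $\B_L$}
We call the graphs $S_1,\dots,S_r$ the \emph{subcells} of $K$. Layer $1$ of $\B_L$ is the graph $R$, with initial root $L$. Every further layer is a disjoint union of strongly connected graphs, called \emph{cells}:
\begin{itemize}
\item layer $2$ consists of a copy of each good component of $R$, and of the subcells of each bad component of $R$;
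\item for $x\geq2$, layer $x+1$ consists of the subcells of the cells in layer $x$.
\end{itemize}
The parent of a node is its image in the previous layer, and the edges are the transitions. By item 1 of Lemma~\ref{lem:cover}, a node has at most one edge for each letter. A cell is good exactly when its layer is even.

\begin{lemma}\label{lem:BL}
$\B_L$ is finite, and is a layered automaton for $L$.
\end{lemma}

\begin{proof}
Consider cells $K_2,K_3,\dots$, each a subcell of the previous one. Let $B_2$ be a bottom component of $K_2\times_R D$, and let $B_{x+1}$ be a bottom component of $K_{x+1}\times_{K_x}B_x$. Each $B_x$ is a complete $K_x$-graph, and so has the status of $K_x$. The sets of priorities of $B_2,B_3,\dots$ therefore form a descending chain that alternates between accepting and rejecting. This bounds the number of layers.

A thread on $w$ is a good path exactly when $w\in L$. By item 2 of Lemma~\ref{lem:subcells}, a final thread in a cell has the status of that cell, as required. A final thread in layer $1$ eventually stays in a component of $R$. This component is bad, since otherwise its copy would provide a child thread. By the same item, the thread is bad.
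\end{proof}

\section{Minimality}\label{sec:minimality}

We now show that the forest of $\B_L$ can be found inside every GFG automaton for $L$. The part about roots is \cite[Lemma~20]{BL19}.

\begin{theorem}\label{thm:embedding}
Let $\A$ be an alternating GFG automaton for $L$, with any Muller condition. One can assign to every node $v$ of $\B_L$ a nonempty set $Q_v$ of states of $\A$, such that:
\begin{enumerate}
\item $Q_v\subseteq Q_u$ if $v$ is a child of $u$;
\item $Q_u\cap Q_v=\emptyset$ if $u$ and $v$ are distinct roots, or distinct nodes of the same cell;
\item if $\A$ is a parity automaton, then $Q_u\cap Q_v=\emptyset$ for all distinct siblings $u$ and $v$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:minimal}
Every GFG APW for $L$ has at least as many states as $\B_L$ has leaves. Consequently, both $\B_L$ and the canonical layered automaton of \cite{CLW26} define GFG APWs for $L$ with the least possible number of states.
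\end{corollary}

\begin{proof}
By Theorem~\ref{thm:embedding}, distinct leaves are assigned disjoint nonempty sets. By Proposition~\ref{prop:alt}, $\Alt(\B_L)$ attains the bound. By the canonicity theorem of \cite{CLW26}, every layered automaton for $L$ has a subautomaton with a surjective morphism onto the canonical one. Preimages of distinct leaves are incomparable in the forest, so the canonical automaton has no more leaves than $\B_L$.
\end{proof}

For the rest of the section we fix $\A$. We represent the two resolvers by a pair of graphs, which we pass down from each cell to its subcells. Lemma~\ref{lem:start} provides the first pair, and Lemmas~\ref{lem:tight} and~\ref{lem:split} provide the step.

\Subject{Witnesses}
Let $K$ be $R$, a component of $R$, or a cell. A \emph{play graph} on $K$ is a $K$-graph in which every vertex carries a state of $\A$, and every edge carries a transition of $\A$ that matches its letter and the states of its endpoints. The \emph{label} of a vertex is the pair of its state and its image in $K$. A play graph is an \emph{Eve graph} if all its good paths are accepting, and an \emph{Adam graph} if all its bad paths are rejecting. Both properties pass to subgraphs, and to products with a subcell of $K$. Two vertices $e$ and $f$ of two play graphs \emph{agree} on a letter $a$ if some transition on $a$ is carried both by an edge leaving $e$ and by an edge leaving $f$.

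\begin{definition}[Witness]
A \emph{witness} on $K$ is a pair $(E,F)$ of a nonempty Eve graph and a nonempty Adam graph on $K$, such that:
\begin{description}
\item[(W1)] the same labels occur in $E$ and in $F$;
\item[(W2)] any vertices $e$ of $E$ and $f$ of $F$ with the same label $(q,v)$ agree on every letter for which $v$ has an outgoing edge in $K$.
\end{description}
It is \emph{functional} if no state occurs in two distinct labels.
\end{definition}

Both graphs of a witness are complete $K$-graphs. Suppose that $E$ and $F$ satisfy (W2) and merely have some label in common. We can then \emph{trim} them, by keeping the subgraphs induced by the vertices whose labels occur in both. The result is a witness, because the two edges provided by (W2) lead to vertices with the same label.

\begin{lemma}\label{lem:start}
There is a functional witness on $R$ in which every residual occurs in a label.
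\end{lemma}

\begin{proof}
Take a finite-memory resolver for Eve. The vertices of $E$ are the triples of a state, a memory value and a residual that can occur at the start of a round when she follows it, the residual being that of the prefix read so far. There is an edge for every letter and every way of playing a round on it that is consistent with the resolver. A good path of $E$ is a suffix of a play on a word in $L$, so it is accepting. Define $F$ in the same way from Adam's resolver.

Playing the two resolvers against each other for one round gives (W2), and both graphs contain the label $(\iota,L)$. Trimming yields a witness, in which all residuals occur by completeness. If $(q,M)$ is a label of $E$, then Eve wins from $q$ on every word in $M$. If it is a label of $F$, then Adam wins from $q$ on every word outside $M$. Hence a common label satisfies $M=L(\A^q)$, and the witness is functional.
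\end{proof}

\Subject{From a cell to its subcells}
Let $(E,F)$ be a functional witness on a cell or component $K$, and let $(S_i)_{i\in I}$ be a nonempty family of distinct subcells of $K$. We assume that
\begin{equation}\label{eq:hyp}
|I|=1\quad\text{or}\quad\text{$\A$ is a parity automaton.}\tag{$*$}
\end{equation}
We treat the case in which $K$ is good, so that every $S_i$ is bad. The other case is obtained by exchanging Eve with Adam, good with bad, and accepting with rejecting.

A \emph{system} consists of a subgraph $E'$ of $E$ and, for every $i\in I$, a nonempty subgraph $F_i$ of $F\times_K S_i$, regarded as an Adam graph on $S_i$, such that:
\begin{description}
\item[(S1)] every state that occurs in some $F_i$ occurs in $E'$;
\item[(S2)] any vertex of $E'$ with state $q$ and any vertex of $F_i$ with label $(q,s)$ agree on every letter $a$ for which $s\cdot a$ is defined.
\end{description}
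Since $(E,F)$ is functional, vertices with the same state have the same image in $K$. It follows from (W1) and (W2) that $E$ and the full products $F\times_K S_i$ form a system.

A system is \emph{tight} if $E'$ and all the $F_i$ are strongly connected, and the transitions that occur in $E'$ are exactly those that occur in at least one $F_i$.

\begin{lemma}\label{lem:tight}
In a tight system, $I$ is a singleton $\{i\}$, and there is a functional witness on $S_i$ all of whose labels occur in $F_i$.
\end{lemma}

\begin{proof}
By (S1) and (S2), each $F_i$ is a complete $S_i$-graph. Recall that a vertex $s$ of $S_i$ is a set of paths of $K$. Applying (S2) letter by letter gives:
\begin{equation}\label{eq:lift}
\parbox{0.82\textwidth}{if $(q,s)$ is a label of $F_i$, then every path in $s$ lifts to $E'$ from every vertex with state $q$.}
\end{equation}
In particular, $\Tr_K(S_i)\subseteq\Tr_K(E')$ for every $i\in I$.

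Being complete and strongly connected, $F_i$ is bad, like $S_i$. Its rich paths are thus rejecting, so its set of colors is rejecting. By tightness, the set of colors of $E'$ is the union of these sets, and by~\eqref{eq:hyp} this union is rejecting. The rich paths of $E'$ are therefore rejecting, and since $E'$ is an Eve graph, they are bad. So $E'$ is opposite to $K$. By item 1 of Lemma~\ref{lem:subcells}, $\Tr_K(E')=\Tr_K(S_i)$ for every $i\in I$, and hence $I$ is a singleton $\{i\}$.

The graphs $E'\times_K S_i$ and $F_i$ satisfy (W2) on $S_i$ and share a label, so we can trim them to a witness. Replace its Eve graph by a bottom component $E''$, which preserves (W2), and trim again. We get a witness $(E'',F'')$ on $S_i$ in which $E''$ is strongly connected and all labels occur in $F_i$.

It remains to show that this witness is functional. Let $(e,s)$ and $(e',s')$ be vertices of $E''$ with the same state $q$, and let $z$ be the trace that Lemma~\ref{lem:cover} provides for $S_i$. As $E''$ is a complete $S_i$-graph, it has a path whose trace in $K$ is $z$. Extend it to a path that ends in $(e,s)$, and let $zy$ be its trace. By item 3 of Lemma~\ref{lem:cover}, $s=\Fol(zy)$.

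Now let $u\in s'$. Since $(q,s')$ is a label of $F_i$, by~\eqref{eq:lift} the path $u$ lifts to $E'$ from $e$. Thus $zyu\in\Tr_K(E')=\Tr_K(S_i)$, that is, $u\in\Fol(zy)=s$. This shows that $s'\subseteq s$, and by symmetry $s=s'$.
\end{proof}

\begin{lemma}\label{lem:split}
For every system there are functional witnesses on the $S_i$, $i\in I$, such that the labels of the $i$-th witness occur in $F_i$, and no state occurs in two of the witnesses.
\end{lemma}

\begin{proof}
We use induction on the total number of vertices and edges of the system, for all index sets satisfying~\eqref{eq:hyp} at once. Tight systems are handled by Lemma~\ref{lem:tight}. For any other system, we apply the first case that fits.

\emph{Case 1: some $F_i$ is not strongly connected.} It has no dead ends, by (S1) and (S2). Replacing it by a bottom component gives a smaller system.

\emph{Case 2: some state or transition occurs in $E'$ but in no $F_i$.} Delete from $E'$ all vertices and edges that carry such states and transitions. The vertices and edges required by (S1) and (S2) remain, so we get a smaller system.

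\emph{Case 3: otherwise.} Every state of $E'$ occurs in some $F_i$, so by (S2) $E'$ has no dead ends. Let $E_0$ be a bottom component of $E'$, and let $I_0$ be the set of those $i$ for which $F_i$ shares a state with $E_0$. This set is nonempty. For $i\in I_0$, let $F'_i$ consist of the vertices and edges of $F_i$ whose states and transitions occur in $E_0$.

Then $E_0$ and $(F'_i)_{i\in I_0}$ form a system. Indeed, no edge of $E'$ leaves $E_0$, so a transition that (S2) provides at a vertex of $E_0$ occurs in $E_0$, and the matching edge of $F_i$ is kept. This system is smaller, for otherwise the original one would be tight. By induction we obtain witnesses for $i\in I_0$, and they use only states of $E_0$.

If $I_0\neq I$, then $E'$ and $(F_i)_{i\in I\setminus I_0}$ also form a smaller system. By induction we obtain witnesses for the remaining indices, and they use no state of $E_0$. The two families together are as required.
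\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Take the witness on $R$ from Lemma~\ref{lem:start}. For a component $K$ of $R$, the vertices with image in $K$ induce a functional witness on $K$. If $K$ is good, we use the same witness for its copy. We then go down the layers, using Lemma~\ref{lem:split} to obtain functional witnesses on subcells. If $\A$ is a parity automaton, we apply the lemma to all the subcells of a cell or component together, and otherwise to each of them separately.

Let $Q_v$ be the set of states $q$ such that $(q,v)$ is a label of the witness on the cell of $v$, or on $R$ if $v$ is a root. It is nonempty by Lemma~\ref{lem:start} and completeness. Item 1 holds because the labels of the witness on $S_i$ occur in $F\times_K S_i$ (or in $E\times_K S_i$, if $K$ is bad). Item 2 is functionality. Item 3 follows from item 2 for siblings in the same cell, and from the disjointness in Lemma~\ref{lem:split} for siblings in different cells.
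\end{proof}

\section{Succinctness}\label{sec:succinctness}

For a Muller condition $\F$, let $\ell(\F)$ be the least number of states of a DPW over the alphabet $\Gamma$ that recognizes the accepting sequences of colors. We prove the following two theorems.

\begin{theorem}\label{thm:parity}
Let $n\geq2$. Every GFG APW with $n$ states has an equivalent DPW with at most $2^n-2$ states and priorities in the same interval. There is a GFG NCW with $n$ states, over at most four letters, for which every equivalent DPW has at least $2^n-2$ states.
\end{theorem}

\begin{theorem}\label{thm:muller}
Every alternating GFG automaton with $n$ states and Muller condition $\F$ has an equivalent DPW with at most $\ell(\F)\,n2^{n-1}$ states. For all $n\geq2$ and $\ell\geq1$, there is such an automaton with $\ell(\F)=\ell$ for which every equivalent DPW has at least $\ell\,(2^n-2)$ states.
\end{theorem}

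The upper bounds come from two determinizations of $\B_L$, given in Lemmas~\ref{lem:subset} and~\ref{lem:branch}. Both lower bounds come from Lemma~\ref{lem:lower}.

\Subject{Upper bounds}
The first construction follows many threads at once. It does not have to choose among them, since all final threads give the same verdict.

\begin{lemma}\label{lem:subset}
If $L$ has a layered automaton with $m$ leaves, then it has a DPW with at most $\max(1,2^m-2)$ states.
\end{lemma}

\begin{proof}
Fix a leaf $\lambda(v)$ below every node $v$. A state of the DPW is a nonempty set $U$ of leaves with a common root, and the initial state is $\{\lambda(v_\iota)\}$. A node is \emph{tracked} if some leaf in $U$ is below it.

On a letter $a$, a node $v$ \emph{survives} if $v\cdot a$ is defined. It is \emph{stuck} if it is tracked and survives, while none of its tracked children survives. Every tracked node that survives, and in particular the root, has a stuck node below it. For a stuck node $v$, let
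\[
N(v)=\begin{cases}
\{\lambda(c\cdot a)\mid c\text{ is a surviving child of }v\}&\text{if $v$ has a surviving child,}\\
\{\lambda(v\cdot a)\}&\text{otherwise.}
\end{cases}
\]
The next state is the union of the sets $N(v)$, and the priority is the least layer of a stuck node. Since transitions commute with taking parents, we have:
\begin{description}
\item[(T1)] If $v$ is tracked and survives, then $v\cdot a$ is tracked after the step.
\item[(T2)] If $v$ is stuck and its child $c$ survives, then $c\cdot a$ is tracked after the step.
\item[(T3)] After a step of priority at least $x$, every tracked node in layer $x$ is of the form $v\cdot a$, where $v$ was tracked before the step.
\end{description}

Let $x$ be the least priority seen infinitely often on a word $w$. By (T1) and (T3), from some time on, the tracked nodes in layer $x$ are exactly the successors of those of the previous step. Their number eventually stabilizes, and from then on they form finitely many threads. One of these threads is stuck infinitely often. If it had a child thread, then the child thread would become tracked by (T2) and remain tracked by (T1), so the thread would never be stuck again. Hence it is final, and $x$ is even if and only if $w\in L$.

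It remains to show that for $m\geq2$ the set of all leaves is unreachable. It is not the initial state. Let $m_v$ be the number of leaves below $v$, and consider a stuck node $v$. If $m_v=1$, then $|N(v)|=1$ and the leaf below $v$ is in $U$. If $m_v\geq2$, then $v$ has a tracked child, which does not survive, and so $|N(v)|<m_v$. No stuck node is below another one. Thus the next state can have $m$ elements only if every leaf is below a stuck node $v$ with $m_v=1$, in which case $U$ already contains all leaves.
\end{proof}

For a general Muller condition, $\B_L$ can have many more leaves than $\A$ has states, and the subset construction is too expensive. The second construction follows a single branch, and tries the cells of each layer in turn.

\begin{lemma}\label{lem:branch}
If $L$ has an alternating GFG Muller automaton with $n$ states, and $\B_L$ has $m$ leaves, then $L$ has a DPW with at most $m\,2^{n-1}$ states.
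\end{lemma}

\begin{proof}
For a node $v$ that is not a root, let $\Sib(v)$ be the set of nodes with the same parent and the same cell as $v$. Order the cells of each layer cyclically. A state of the DPW consists of a branch $v_1,\dots,v_h$ from a root to a leaf, and of sets $U_2,\dots,U_h$ with $v_x\in U_x\subseteq\Sib(v_x)$. Any state with $v_1=v_\iota$ can serve as the initial one.

On a letter $a$, the priority is the largest $x$ for which $v_x\cdot a$ is defined. For $y\leq x$, we replace $v_y$ by $v_y\cdot a$, and $U_y$ by the set $U_y\cdot a$ of the defined successors of its elements. If $v_x\cdot a$ is a leaf, this is the new state. Otherwise, the new set in layer $x+1$ is chosen as follows.
\begin{itemize}
\item If $x<h$ and $U_{x+1}\cdot a\neq\emptyset$, it is $U_{x+1}\cdot a$.
\item If not, we \emph{refill}: we advance cyclically from the cell of $v_{x+1}$ (from any cell, if $x=h$) to the next cell that contains a child of $v_x\cdot a$, and take all children of $v_x\cdot a$ in that cell.
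\end{itemize}
The new node in this set, and the deeper nodes and sets, are chosen in any fixed way.

Let $x$ be the least priority seen infinitely often. The nodes $v_x$ eventually form a thread, and it suffices to show that it is final. Suppose that it has a child thread, in a cell $S$. Then eventually $x<h$ always holds. Steps of priority greater than $x$ do not enlarge $U_{x+1}$ or change its cell, and steps of priority $x$ either strictly shrink it or refill it. So there are infinitely many refills. No late refill skips $S$, so one of them selects $S$ and puts the child thread into $U_{x+1}$. After that there are no more refills, a contradiction.

By items 1 and 2 of Theorem~\ref{thm:embedding}, $|Q_{v_{x-1}}|\geq|Q_{v_x}|+|\Sib(v_x)|-1$. Summing along a branch gives $\sum_{x=2}^h(|\Sib(v_x)|-1)\leq n-1$. Hence each of the $m$ branches admits at most $2^{n-1}$ choices of the sets $U_x$.
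\end{proof}

\Subject{Lower bounds}
Let $\F$ be a Muller condition over $\Gamma$ with $\Gamma\in\F$. Let $\F^\bot$ be the same family, regarded as a condition over $\Gamma\cup\{\bot\}$, so that seeing the new color $\bot$ infinitely often is rejecting. We have $\ell(\F^\bot)=\ell(\F)$, since a DPW for $\F$ can loop on $\bot$ with an odd priority smaller than all others, after shifting these by $2$.

\begin{lemma}\label{lem:lower}
For every $n\geq2$, there is a nondeterministic GFG automaton with $n$ states, at most $4|\Gamma|$ letters and condition $\F^\bot$, for which every equivalent DPW has at least $\ell(\F)(2^n-2)$ states.
\end{lemma}

\begin{proof}
Consider positions $1,\dots,n$, each holding a token. A letter is a pair $(f,c)$ of an action and a color $c\in\Gamma$. Three actions permute the tokens: the identity $\mathit{id}$, the transposition $(1\;2)$, and the cycle $(1\;2\cdots n)$. The fourth action, $\kappa$, removes the token in position $1$ and replaces it by a new one. Let $L$ consist of the words whose sequence of colors is accepting for $\F$ and in which some token is never removed. Membership in $L$ does not depend on finite prefixes.

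The states of the automaton are the positions. On $(f,c)$ it follows the token in its current position and outputs $c$. If that token is removed, it instead outputs $\bot$ and jumps to any position. It accepts only words in $L$. Eve's resolver always jumps to an oldest token. If a token that is present at time $t$ is never removed, then all later jumps are to tokens present at time $t$, so there are finitely many jumps. Hence the automaton is GFG for $L$.

Let $\D$ be a DPW for $L$ with only reachable states. Each of its states recognizes $L$. Call a state \emph{settled} if it lies in a bottom component of the restriction of $\D$ to permutation letters. Delete from $\D$ the $\kappa$-edges that leave unsettled states, and let $C$ be a bottom component of the resulting graph. Note that $C$ is closed under permutation letters.

\emph{Ranks.} From any state of $C$, any given token can be removed along a path of $C$: go to a settled state, rotate the token to position $1$, and apply $\kappa$. Some finite path of $C$ thus removes all the tokens present at its start. The rich paths of $C$ are therefore rejecting, and the least priority of $C$ is odd. A \emph{block} is a path of $C$ that consists of an edge with this priority, followed by edges that read $(\mathit{id},c)$ once for each $c\in\Gamma$.

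For a state $p$ of $C$, let $r(p,i)$ be the greatest number of non-overlapping blocks on a finite path of $C$ from $p$ that does not remove the token initially in position $i$. This number is finite. Otherwise, two blocks on such a path would start in the same state with the token in the same position. Repeating the cycle between them would give a rejecting run on a word that keeps a token forever and sees all of $\Gamma$ infinitely often, that is, on a word in $L$.

If a path of $C$ from $p$ to $p'$ takes a token from $i$ to $i'$, then $r(p',i')\leq r(p,i)$, with strict inequality if the path is a block. Let $g_j(p)$ be the $j$-th smallest entry of the vector $r(p,\cdot)$, counted with multiplicity. For $1\leq j<n$ it follows that
\begin{align*}
g_j(p')&\leq g_j(p)&&\text{if the path has no action $\kappa$,}\\
g_j(p')&\leq g_{j+1}(p)&&\text{if the path has exactly one action $\kappa$,}
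\end{align*}
again strictly for a block. The second line holds because at least $j$ of the $j+1$ tokens of lowest rank remain.

Call $j$ a \emph{gap} of $p$ if $g_j(p)<g_{j+1}(p)$. We claim that every $j\in\{1,\dots,n-1\}$ is a gap of some settled state of $C$. Suppose that $j$ is not. Since $\kappa$-edges leave only settled states, $g_j$ does not increase along any edge of $C$, so it is constant on $C$. For the same reason it strictly decreases along a block, in which only the first edge can have the action $\kappa$. This is a contradiction.

\emph{Counting.} Let $p$ be a settled state of $C$, and let $P$ be its component under permutation letters. The sum of the ranks does not increase along the edges of $P$, so it is constant on $P$. Hence each such edge just permutes the vector of ranks according to its action. Every rearrangement of $r(p,\cdot)$ is thus the vector of some state in $P$. The states of $P$ with a given vector are closed under the letters $(\mathit{id},c)$, and on these letters they form a DPW for $\F$. So there are at least $\ell(\F)$ of them.

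If $J$ is the set of gaps of $p$, then the number of rearrangements of $r(p,\cdot)$ is the number $M(J)$ of chains of subsets of $\{1,\dots,n\}$ whose set of sizes is $J$. Adding a new size from $\{1,\dots,n-1\}$ at least doubles this number. For $J\neq\emptyset$ and a new size $j$, we therefore have
\[
M(J\cup\{j\})\;\geq\;2\max\bigl(M(J),M(\{j\})\bigr)\;\geq\;M(J)+\tbinom nj,
\]
and by induction $M(J)\geq\sum_{j\in J}\binom nj$. Now sum over the classes of vectors up to rearrangement. By the claim, the settled states of $C$ have at least $\sum_{j=1}^{n-1}\binom nj=2^n-2$ distinct vectors, each shared by at least $\ell(\F)$ states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
By Corollary~\ref{cor:minimal}, $\B_L$ has at most $n$ leaves, so Lemma~\ref{lem:subset} gives a DPW with at most $2^n-2$ states. As for the priorities, the product of the given APW with its two finite-memory resolvers is a DPW for $L$ with the same priorities as the APW \cite[Theorem~19]{BL19}. It is known that if some DPW for $L$ has its priorities in a given interval, then every DPW for $L$ with only reachable states can be relabeled with priorities from that interval, without changing its states, transitions or language (\cite{CM99}; see \cite{CCFL24} for priorities on transitions).

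The lower bound is Lemma~\ref{lem:lower} with a single color, in which case $\F^\bot$ is the co-B\"uchi condition.
\end{proof}

To evaluate $\ell(\F)$, we use the fact that it is the number of leaves of the \emph{Zielonka tree} of $\F$ \cite{Zie98,CCFL24}. The root of this tree is $\Gamma$. The children of an accepting set are its maximal rejecting subsets, and conversely.

\begin{proof}[Proof of Theorem~\ref{thm:muller}]
Feeding the colors of the automaton to a smallest DPW for $\F$ gives an equivalent APW with $n\,\ell(\F)$ states, which is GFG by the same resolvers. By Corollary~\ref{cor:minimal}, $\B_L$ has at most $n\,\ell(\F)$ leaves. Lemma~\ref{lem:branch}, applied to the original automaton, gives the upper bound. For the lower bound, apply Lemma~\ref{lem:lower} to $\F=\{\Gamma\}$ with $|\Gamma|=\ell$, whose Zielonka tree has $\ell$ leaves.
\end{proof}

\begin{corollary}\label{cor:rabin}
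An alternating GFG automaton with $n$ states has an equivalent DPW with at most $k!\,n2^{n-1}$ states if its condition is a Rabin or Streett condition with $k$ pairs, or a Muller condition with $k$ colors. The same holds for an Emerson--Lei condition, that is, a Boolean combination of $k$ statements of the form ``a color in $X$ occurs infinitely often''. For $n,k\geq2$, some Rabin automata and some Streett automata with $k$ pairs require $(k-1)!\,(2^n-2)$ states.
\end{corollary}

\begin{proof}
For Muller and Emerson--Lei conditions, the latest appearance record is a DPW whose states are the orderings of the $k$ colors or statements, so $\ell(\F)\leq k!$.

In the Zielonka tree of a Streett condition, the children of an accepting set $C$ are among the sets $C\setminus Y_i$ that meet $X_i$. A rejecting set has at most one child, as accepting sets are closed under union, and the child of $C\setminus Y_i$ avoids $X_i$. Each pair is thus used at most once along a branch, and there are at most $k!$ leaves. Equality holds when the $X_i$ and $Y_i$ partition $\Gamma$ into singletons.

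Let $\F$ be this last condition with $k-1$ pairs. Then $\F^\bot$ is a Streett condition with the additional pair $(\{\bot\},\emptyset)$, and Lemma~\ref{lem:lower} applies. The Rabin case follows by duality.
\end{proof}

\begin{remark}\label{rem:states}
In \cite{BL19}, colors are placed on states. Such automata are a special case of ours, and a DPW with $d$ priorities can be put in that form by remembering the last priority, which multiplies its size by $d$. The NCW of Lemma~\ref{lem:lower} can be put in that form by adding one rejecting state, which is entered when the token is removed and left for any position on the next letter. In the setting of \cite{BL19}, the worst-case cost of determinizing alternating GFG co-B\"uchi automata with $n\geq3$ states, and dually B\"uchi ones, is therefore between $2^{n-1}-2$ and $2^{n+1}-4$.
\end{remark}

\section{Conclusions}

\Subject{Parity costs no more than co-B\"uchi}
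The worst case for determinizing alternating GFG parity automata is reached by a nondeterministic automaton with two priorities. The reason is that a GFG parity automaton must spend a separate state on each leaf of $\B_L$, while a deterministic automaton needs to remember only a set of leaves. As the canonical layered automaton can be computed from a DPW in polynomial time \cite{CLW26}, Corollary~\ref{cor:minimal} also shows that the same is true of an alternating GFG parity automaton with the least number of states.

\Subject{Beyond parity}
A stronger condition lets an automaton reuse its states in different cells, but not within a cell. This is why the condition contributes a multiplicative factor to the cost of determinization, and does not enter the exponent. The factor $n$ in Theorem~\ref{thm:muller} comes from singling out one branch in Lemma~\ref{lem:branch}. We do not know whether $O(\ell(\F)\,2^n)$ states always suffice.

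\end{document}
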